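\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}
\title{Asymptotics of Best-Packing without Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodachov, Hardin and Saff determined the asymptotics of the best-packing distance on compact rectifiable sets whose $d$-dimensional Minkowski content equals their Hausdorff measure. We prove that the rectifiability assumption can be removed. The same holds for the minimal Riesz $s$-energy, $s>d$, and for the uniform distribution of optimal configurations.

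The proof rests on a monotonicity formula, which also shows that the upper Minkowski content of every compact set is at least its Hausdorff measure.

The same authors showed that on a rectifiable set any excess of Minkowski content makes the best-packing distance larger. We prove that this converse holds for all compact sets when $d=1$, and that it is false for $d=2$.
\end{abstract}
\maketitle

\section{Preliminaries.}

How far apart can $N$ points of a given compact set be placed? On the sphere this is the problem of Tammes, and on a cube it turns into the sphere packing problem as $N\to\infty$. Borodachov, Hardin and Saff \cite{BHS07} proved that for a large class of rectifiable sets the answer is asymptotically the same as for a cube of equal measure. We ask what remains of their theorem when rectifiability is not assumed.

\subsection{Best-packing problem.}
Let $\delta(\omega_N)$ be the least distance between two points of an $N$-point set $\omega_N\subset\R^{d'}$. For an infinite compact set $A\subset\R^{d'}$, put $\delta_N(A):=\max_{\omega_N\subset A}\delta(\omega_N)$ and
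$$
\underline g_{\infty,d}(A):=\liminf_{N\to\infty}\delta_N(A)N^{1/d},\qquad
\overline g_{\infty,d}(A):=\limsup_{N\to\infty}\delta_N(A)N^{1/d}.
$$
When these agree we write $g_{\infty,d}(A)$. If $\Delta_d$ is the largest sphere packing density in $\R^d$ and $\beta_d:=\pi^{d/2}/\Gamma(1+d/2)$, then
$$
C_{\infty,d}:=g_{\infty,d}([0,1]^d)=2(\Delta_d/\beta_d)^{1/d}.
$$
In particular, $C_{\infty,1}=1$ and $C_{\infty,2}^2=2/\sqrt3$.

\subsection{Minimum energy problem.}
For $s>d$, let $E_s(\omega_N)$ be the sum of $|x-y|^{-s}$ over ordered pairs of distinct points of $\omega_N$. Let $\mathcal E_s(A,N)$ be its minimum over $\omega_N\subset A$, and put
$$
g_{s,d}(A):=\lim_{N\to\infty}\mathcal E_s(A,N)/N^{1+s/d}
$$
if the limit exists. The constant $C_{s,d}:=g_{s,d}([0,1]^d)$ exists and is positive and finite \cite{HS05}. We regard best-packing as the case $s=\infty$. A sequence $\{\omega_N\}$ on $A$ is \emph{asymptotically $s$-optimal} if $E_s(\omega_N)/\mathcal E_s(A,N)\to1$ or, for $s=\infty$, if $\delta(\omega_N)/\delta_N(A)\to1$.

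\subsection{Notation and definitions.}
We write $B(x,r)$ for an open ball, $A(\rho)$ for the open $\rho$-neighborhood of $A$, $\LL_{d'}$ for Lebesgue measure, and $\|\mu\|$ for the mass of a measure $\mu$. A set is \emph{$\epsilon$-separated} if its points are at mutual distances at least $\epsilon$. The Hausdorff measure $\HH_d$ is built from the gauge $\beta_d(\diam E/2)^d$. The \emph{upper Minkowski content} is
$$
\overline\MM_d(A):=\limsup_{\rho\to0^+}\frac{\LL_{d'}(A(\rho))}{\beta_{d'-d}\,\rho^{d'-d}},
$$
and it is denoted by $\MM_d(A)$ when the limit exists. We also use its Gaussian version
$$
W_r(A):=r^{d-d'}\int_{\R^{d'}}e^{-\pi\dist(y,A)^2/r^2}\,dy
=r^{d-d'}\int_0^\infty\LL_{d'}(A(rt))\,2\pi te^{-\pi t^2}\,dt .
$$
Up to scaling, this is Hadwiger's integral for the Wills functional \cite{Had}; see \cite{Mou} for nonconvex sets. Since $\int_0^\infty\beta_kt^k\,2\pi te^{-\pi t^2}dt=1$ for all $k\ge0$, every compact $A$ satisfies
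\begin{equation}\label{WM}
\limsup_{r\to0^+}W_r(A)\le\overline\MM_d(A).
\end{equation}

A set is \emph{$d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. It is \emph{$(\HH_d,d)$-rectifiable} if it has finite $\HH_d$-measure and countably many $d$-rectifiable sets cover $\HH_d$-almost all of it. It is \emph{purely unrectifiable} if it meets every $d$-rectifiable set in an $\HH_d$-null set. A sequence $\{\omega_N\}$ is \emph{asymptotically uniformly distributed on $A$} if $\#(\omega_N\cap B)/N\to\HH_d(B)/\HH_d(A)$ for every $B\subset A$ whose relative boundary is $\HH_d$-null.

\section{Main results.}

We begin with what is known. The best-packing statements below form the main theorem of \cite{BHS07}, and the energy statements come from \cite{HS05}, \cite{BHS08}.

\begin{theorem}\label{known}
Let $d\le d'$ be positive integers and let $A\subset\R^{d'}$ be an infinite compact $(\HH_d,d)$-rectifiable set.

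{\rm(a)} If $\MM_d(A)=\HH_d(A)$, then
\begin{equation}\label{main}
g_{\infty,d}(A)=C_{\infty,d}\HH_d(A)^{1/d},\qquad
g_{s,d}(A)=C_{s,d}\HH_d(A)^{-s/d}\quad(s>d).
\end{equation}

{\rm(b)} If $\overline\MM_d(A)>\HH_d(A)$, then $\overline g_{\infty,d}(A)>C_{\infty,d}\HH_d(A)^{1/d}$.

{\rm(c)} If $A$ is $d$-rectifiable and $\HH_d(A)>0$, then optimal configurations for either problem are asymptotically uniformly distributed on $A$.
\end{theorem}

The theory is presented in \cite{BHS19}. It has been extended to covering and polarization \cite{ARVW}, to general packing bound functions \cite{CS}, and to short-range interactions \cite{HSV}. All these extensions assume rectifiability, and they proceed by cutting $A$ into almost isometric images of subsets of $\R^d$. Unrectifiable sets have been studied mostly in the self-similar case, where the limits need not exist \cite{Lal}, \cite{BHS07}, \cite{Bor}.

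Our main result removes rectifiability from (a) and (c).

\begin{theorem}\label{T1}
Let $d\le d'$ be positive integers and let $A\subset\R^{d'}$ be any infinite compact set with $\overline\MM_d(A)=\HH_d(A)<\infty$. Then \eqref{main} holds. If $\HH_d(A)>0$, then for each $s\in(d,\infty]$ every asymptotically $s$-optimal sequence is asymptotically uniformly distributed on $A$.
\end{theorem}

The hypothesis is the case of equality in a general inequality. This inequality is classical for rectifiable sets. For arbitrary sets the usual covering argument \cite[p.~79]{Mat} gives it only up to a constant factor.

\begin{theorem}\label{T2}
For every real $d\in(0,d']$ and every compact $A\subset\R^{d'}$,
$$
\overline\MM_d(A)\ge\HH_d(A).
$$
If the two sides are equal, positive and finite, then $d$ is an integer.
\end{theorem}

Equality does not force rectifiability, so Theorem \ref{T1} applies to sets that have no rectifiable part at all.

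\begin{proposition}\label{example}
For every integer $d\ge1$ there is a compact purely unrectifiable set $A\subset\R^{d+1}$ with $\MM_d(A)=\HH_d(A)=1$.
\end{proposition}

It remains to ask whether part (b) of Theorem \ref{known} also holds for all compact sets. The answer depends on the dimension.

\begin{theorem}\label{T3}
Every infinite compact set $A\subset\R^{d'}$ satisfies $\underline g_{\infty,1}(A)\ge\HH_1(A)$. If $\overline\MM_1(A)>\HH_1(A)$, then $\overline g_{\infty,1}(A)>\HH_1(A)$.
\end{theorem}

Thus, among all infinite compact sets with $\HH_1(A)<\infty$, the formula $g_{\infty,1}(A)=\HH_1(A)$ holds if and only if $\overline\MM_1(A)=\HH_1(A)$.

\begin{theorem}\label{T4}
There is a compact set $A\subset\R^3$ with $0<\HH_2(A)<\infty$ and $\overline\MM_2(A)>\HH_2(A)$ such that
$$
\overline g_{\infty,2}(A)<C_{\infty,2}\HH_2(A)^{1/2}.
$$
\end{theorem}

So a set can hold asymptotically fewer points than a square of the same measure. The reason is that a hexagonal packing is too rigid to use the extra area of a gently curved surface, an effect known in physics as geometrical frustration \cite{SM}. Our proof uses the structure of optimal planar packings. We do not know whether (b) holds for all compact sets in any dimension $3\le d<d'$.

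\section{Proofs.}

Until the proof of Theorem \ref{T2} is complete, $d\in(0,d']$ is real. A $d$-plane is an affine subspace of dimension $d$; there are none unless $d$ is an integer.

Call a nonzero Borel measure $\mu$ on $\R^{d'}$ \emph{admissible} if $\mu(B(z,r))\le\beta_dr^d$ for all $z\in\R^{d'}$ and $r>0$. For $\tau>0$ put $\theta=\tau/(1+\tau)$ and
$$
v_\tau(y):=\tau^{-d/2}\int e^{-\pi|x-y|^2/\tau}\,d\mu(x).
$$
Admissibility gives $0<v_\tau\le1$. Let $\nu_{y,\tau}$ be the probability measure proportional to $e^{-\pi|x-y|^2/\tau}d\mu(x)$, let $m_\tau(y)$ be its barycenter, and set
$$
D_\tau(y):=-\log v_\tau(y)-\frac\pi\tau|m_\tau(y)-y|^2 .
$$

\begin{proposition}\label{mono}
Let $\mu$ be admissible.

{\rm(a)} We have $D_\tau\ge0$. If $D_\tau$ vanishes on a cube for all $\tau\in(1,2)$, then $\mu$ is the restriction of $\HH_d$ to a $d$-plane.

{\rm(b)} If $K=\supp\mu$ is compact, then
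\begin{equation}\label{deficit}
W_1(K)\ge\|\mu\|+\int_0^\infty(1+\tau)^{-2-(d'-d)/2}\int v_\tau^\theta D_\tau\,dy\,d\tau .
\end{equation}
In particular, by scaling, $W_r(K)\ge\|\mu\|$ for every $r>0$.
\end{proposition}

The inequality $D_\tau\ge0$ is a form of Hamilton's gradient estimate \cite{Ham}. Varying an exponent along the heat flow, as we do below, is an idea of Gross \cite{Gro}. The integral of $v_\tau^\theta$ is essentially Sibson's information of a Gaussian channel, whose derivative at a fixed exponent is computed in \cite{MDC}.

{\bf Proof.} (a) Write $m=m_\tau(y)$. By Jensen's inequality,
$$
\frac1{v_\tau(y)}\ge\frac{v_\tau(m)}{v_\tau(y)}
=\int e^{\pi(|x-y|^2-|x-m|^2)/\tau}\,d\nu_{y,\tau}(x)\ge e^{\pi|m-y|^2/\tau}.
$$
Hence $D_\tau(y)\ge0$. Equality forces $v_\tau(m)=1$ and makes $\langle x,m-y\rangle$ constant on $\supp\mu$.

If $D_\tau$ vanishes on a cube, it vanishes everywhere, being real-analytic. Let $V$ be the affine hull of $\supp\mu$ and $k=\dim V$. For $y\in V$ the vector $m-y$ is both parallel and orthogonal to $V$, so $m=y$ and $v_\tau(y)=1$. Taking Fourier transforms on $V$ gives $\mu=\tau^{(d-k)/2}\HH_k|_V$. As this holds for all $\tau\in(1,2)$, we have $k=d$.

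(b) Put $\Phi(\tau):=(1+\tau)^{-(d'-d)/2}\int v_\tau^\theta\,dy$, and let $\Sigma=\int|x-m|^2d\nu_{y,\tau}(x)$. Direct differentiation gives
$$
\partial_\tau\log v=-\frac d{2\tau}+\frac{\pi(\Sigma+|m-y|^2)}{\tau^2},\qquad
\nabla\log v=\frac{2\pi}\tau(m-y),\qquad
\operatorname{div}m=\frac{2\pi}\tau\Sigma .
$$
Since $K$ is compact, all the integrands below have Gaussian decay. The first formula yields
$$
\Phi'=(1+\tau)^{-(d'-d)/2}\int v^\theta\left[-\frac{d'}{2(1+\tau)}+\frac{\log v}{(1+\tau)^2}+\frac{\pi(\Sigma+|m-y|^2)}{\tau(1+\tau)}\right]dy,
$$
and the other two yield
$$
0=\int\operatorname{div}\big(v^\theta(m-y)\big)\,dy=\int v^\theta\left[\frac{2\pi|m-y|^2}{1+\tau}+\frac{2\pi\Sigma}\tau-d'\right]dy .
$$
Using the second identity to eliminate the term with $d'$ in the first, we get
$$
\Phi'(\tau)=-(1+\tau)^{-2-(d'-d)/2}\int v_\tau^\theta D_\tau\,dy .
$$
From $v_\tau(y)\le\tau^{-d/2}\|\mu\|e^{-\pi\dist(y,K)^2/\tau}$ we obtain $\limsup_{\tau\to0}\Phi(\tau)\le W_1(K)$. From $v^\theta\ge v$ we obtain $\Phi(\tau)\ge\theta^{(d'-d)/2}\|\mu\|$, and this tends to $\|\mu\|$ as $\tau\to\infty$. Integrating $\Phi'$ proves \eqref{deficit}. \qed

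\medskip
Let $H=\HH_d(A)<\infty$ and $\eta>0$. There is a measure $\mu=\mu_1+\dots+\mu_J\le\HH_d|_A$, whose summands have disjoint compact supports $K_j$, such that
\begin{equation}\label{split}
\|\mu\|\ge H-\eta,\qquad \mu_j(E)\le\beta_d(\diam E/2)^d\quad\text{for all Borel sets }E.
\end{equation}
Indeed, by the density theorem \cite[2.10.18]{Fed}, for almost every $x\in A$ the upper limit of $\HH_d(A\cap E)/\big(\beta_d(\diam E/2)^d\big)$, over sets $E\ni x$ shrinking to $x$, is at most $1$. By Egorov's theorem this is uniform outside a set of small measure. Exhaust almost all the rest by finitely many disjoint compact sets of small diameter, and multiply the restrictions of $\HH_d$ to them by a constant slightly less than $1$.

For disjoint compact sets $K_1,\dots,K_J$ we have
\begin{equation}\label{add}
W_r\Big(\bigcup_j B_j\Big)=\sum_j W_r(B_j)+o(1),\qquad r\to0,
\end{equation}
uniformly in $B_j\subset K_j$. This is because the complement of any fixed neighborhood of $K_j$ contributes $o(1)$ to $W_r(B_j)$. Applying Proposition \ref{mono} to the restrictions of the $\mu_j$, we find that
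\begin{equation}\label{WG}
W_r(G)\ge\mu(G)-o(1)\quad\text{uniformly over compact }G\subset\supp\mu .
\end{equation}
In particular,
\begin{equation}\label{WH}
\liminf_{r\to0}W_r(A)\ge\HH_d(A).
\end{equation}

The next lemma replaces rectifiability. It approximates $A$ by flat pieces that are chosen anew at each scale.

\begin{lemma}\label{flat}
Let $A$ be compact with $\limsup_{r\to0}W_r(A)\le H=\HH_d(A)<\infty$, and let $\kappa,\rho\in(0,1/10)$. There is a measure $\mu$ as in \eqref{split} with the following property. For all small $r$ there are $O(r^{-d})$ compact convex subsets $T_i$ of $d$-planes, with diameters at most $\sqrt{d'}\,r$ and mutual distances at least $2\kappa r$, whose union $T$ satisfies
\begin{gather}
\mu(B(z,\rho r))\ge\tfrac12\beta_d(\rho r)^d\quad(z\in T),\label{fa}\\
\HH_d(T)=H+O(\kappa),\qquad\mu(T(\rho r))=H+O(\kappa).\label{fb}
\end{gather}
The implied constants depend only on $d$, $d'$ and $H$.
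\end{lemma}

{\bf Proof.} Let $Q\supset Q'\supset Q''$ be closed concentric cubes with sides $1$, $1-2\kappa$, $1-4\kappa$. For admissible $\sigma$ put $I(\sigma,Q)=\int_1^2\int_Qv_\tau^\theta D_\tau\,dy\,d\tau$. We claim that there is $\iota=\iota(\kappa,\rho)\in(0,1)$ such that, if $\sigma(Q)\ge\kappa$ and $I(\sigma,Q)<\iota$, then for some $d$-plane $V$ the set $T_Q=V\cap Q'$ satisfies
\begin{gather*}
\sigma(B(z,\rho))\ge\tfrac12\beta_d\rho^d\quad(z\in T_Q),\qquad
\sigma(Q''\setminus T_Q(\rho))\le\kappa^2,\\
\sigma(Q'')-\kappa^2\le\HH_d(T_Q)\le\sigma(Q)+\kappa^2 .
\end{gather*}
If not, take counterexamples $\sigma_i$ with $I(\sigma_i,Q)\to0$ that converge vaguely. The limit is nonzero and admissible. The functions $v_\tau$ and $m_\tau$ converge pointwise, since admissibility controls the tails. By Fatou's lemma and Proposition \ref{mono}(a), the limit is $\HH_d|_V$ for some $d$-plane $V$. With this $V$, the stated inequalities hold for large $i$, by semicontinuity of measures on open and compact sets. This is a contradiction.

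Now let $\sigma$ be admissible with compact support $K$. By averaging over translations, choose a grid of unit cubes whose walls are $\sigma$-null and whose inner cubes $Q''$ carry all but $4d'\kappa\|\sigma\|$ of the mass. At most $e^{\pi d'}W_1(K)$ cubes meet $K$. Hence the cubes with $\sigma(Q)<\kappa$ carry mass $O(\kappa W_1(K))$. By \eqref{deficit}, only $O((W_1(K)-\|\sigma\|)/\iota)$ cubes have $I(\sigma,Q)\ge\iota$, and each has mass $O(1)$. Let $T$ be the union of the sets $T_Q$ over the remaining cubes. Then $\HH_d(T)$ and $\sigma(T(\rho))$ both differ from $\|\sigma\|$ by
$$
O\big(\kappa W_1(K)+(W_1(K)-\|\sigma\|)/\iota\big).
$$

Finally, take $\eta=\kappa\iota$ in \eqref{split} and apply this to each $\mu_j$, rescaled by $r$. By \eqref{add}, for small $r$,
$$
\sum_j(W_r(K_j)-\|\mu_j\|)\le W_r(A)-\|\mu\|+o(1)\le2\kappa\iota .
$$
Summing over $j$ gives \eqref{fb}. The pieces that come from $\mu_j$ lie in $K_j(\rho r)$, so pieces for different $j$ are far apart. \qed

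\medskip
{\bf Proof of Theorem \ref{T2}.} If $\HH_d(A)=\infty$, then $\overline\MM_d(A)=\infty$ by \cite[p.~79]{Mat}. Otherwise combine \eqref{WM} and \eqref{WH}. If equality holds with $0<H<\infty$, then \eqref{fb} shows that $T\ne\emptyset$ for small $\kappa$. So $d$ is an integer. \qed

\medskip
From now on $d$ is an integer. To treat packing and energy together, fix $s\in(d,\infty]$. For finite $X$ put
$$
\Psi_\epsilon(X):=\#X-\epsilon^sE_s(X),\qquad P_\epsilon(A):=\sup_{X\subset A}\Psi_\epsilon(X).
$$
For $s=\infty$ we let $\Psi_\epsilon(X)$ be $\#X$ if $X$ is $\epsilon$-separated and $-\infty$ otherwise. In that case $P_\epsilon(A)\ge N$ if and only if $\delta_N(A)\ge\epsilon$, so
\begin{equation}\label{gP}
\underline g_{\infty,d}(A)^d=\liminf_{\epsilon\to0}\epsilon^dP_\epsilon(A),\qquad
\overline g_{\infty,d}(A)^d=\limsup_{\epsilon\to0}\epsilon^dP_\epsilon(A).
\end{equation}
For every $s$, both $\Psi_\epsilon$ and $P_\epsilon$ are subadditive under disjoint unions. Maximizers are $\epsilon$-separated, since deleting one point of a closer pair increases $\Psi_\epsilon$. Moving the points of a maximizer shows that
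\begin{equation}\label{move}
P_\epsilon(B)\le P_{\epsilon-2t}(A)\quad\text{if }B\subset A(t)\text{ and }2t<\epsilon .
\end{equation}

Let $c_\infty:=C_{\infty,d}^d$ and $c_s:=\max_{u\ge0}(u-C_{s,d}u^{1+s/d})$. The maximum is attained at $u_s=(1+d/s)c_s$, and we put $u_\infty=c_\infty$. For a finite union $T$ of cubes in $\R^d$, Theorem \ref{known}(a) gives
\begin{equation}\label{cubes}
\epsilon^dP_\epsilon(T)\to c_s\HH_d(T).
\end{equation}
This also holds uniformly over the convex subsets $T$ of a fixed ball in $\R^d$. Indeed, each of them lies between two unions of cubes of a fixed fine grid whose volumes are close, and there are only finitely many such unions.

\begin{proposition}\label{P}
If $A$ is compact and $\limsup_{r\to0}W_r(A)\le H=\HH_d(A)<\infty$, then $\epsilon^dP_\epsilon(A)\to c_sH$.
\end{proposition}

{\bf Proof.} Fix a small $\gamma>0$ and put $\kappa=\gamma^{d+1}$. Choose $L$ so large that $\kappa L\ge2$, that $\gamma^{-d}(\kappa L)^{d-s}\le\gamma$ if $s<\infty$, and that
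$$
|t^dP_t(T')-c_s\HH_d(T')|\le\gamma
$$
for all $t\le2/L$ and all convex $T'\subset\R^d$ of diameter at most $\sqrt{d'}$. Apply Lemma \ref{flat} with $\rho=\gamma/L$ and $r=L\epsilon$, and write $t=\rho r=\gamma\epsilon$. Implied constants below depend only on $s,d,d',H$. For small $\epsilon$ and $|\epsilon'-\epsilon|\le6t$,
\begin{equation}\label{sumP}
\epsilon^d\sum_iP_{\epsilon'}(T_i)=c_sH+O(\gamma).
\end{equation}

{\bf Upper estimate.} As in \cite{BHS07}, we use volume to count the points that are far from the good part of $A$. Let $G=\supp\mu\cap\overline{T(t)}$. By \eqref{WG} and \eqref{fb}, $W_t(A)-W_t(G)=O(\kappa)$. If $x\in A$ and $\dist(x,G)\ge2t$, then on $B(x,t/2)$ the integrand of $W_t(A)$ exceeds that of $W_t(G)$ by at least $e^{-\pi/4}-e^{-9\pi/4}$. So an $\epsilon$-separated subset of $A$ has only $O(\kappa t^{-d})=O(\gamma\epsilon^{-d})$ such points. Its other points lie in $T(3t)$. By \eqref{move}, subadditivity and \eqref{sumP},
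$$
\epsilon^dP_\epsilon(A)\le\epsilon^dP_{\epsilon-6t}(T)+O(\gamma)\le c_sH+O(\gamma).
$$

{\bf Lower estimate.} Let $\epsilon'=\epsilon+2t$, and let $X$ be a union of maximizers for the quantities $P_{\epsilon'}(T_i)$. It is $\epsilon'$-separated and has $O(\epsilon^{-d})$ points. Fix $h>0$ such that no ball of radius $2h$ meets two of the sets $K_j$. By \eqref{fa} and \eqref{split}, a ball of radius $R\in[\epsilon,h]$ contains at most $2(2R/t)^d$ points of $X$.

Points in different pieces are at least $\kappa L\epsilon$ apart. For $s<\infty$, summation over dyadic shells therefore bounds the contribution of such pairs to $(\epsilon')^sE_s(X)$ by
$$
\#X\cdot O\big(\gamma^{-d}(\kappa L)^{d-s}+h^{-s}\epsilon^{s-d}\big)=O(\gamma\epsilon^{-d})
$$
for small $\epsilon$. For $s=\infty$ they contribute nothing. Since $T\subset A(t)$ by \eqref{fa}, we obtain from \eqref{move} and \eqref{sumP} that
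$$
\epsilon^dP_\epsilon(A)\ge\epsilon^dP_{\epsilon'}(T)\ge c_sH-O(\gamma).
$$
Now let $\gamma\to0$. \qed

\medskip
{\bf Proof of Theorem \ref{T1}.} Let $H=\HH_d(A)$. Proposition \ref{P} applies to $A$ by \eqref{WM}, and \eqref{gP} gives the best-packing formula.

The proposition also applies to every compact $B\subset A$. Indeed, for compact $B'\subset A\setminus B$, relations \eqref{add} and \eqref{WH} give $\limsup W_r(B)\le H-\HH_d(B')$, and the right side can be made arbitrarily close to $\HH_d(B)$.

We claim that if $X_\epsilon\subset B$, then along any sequence $\epsilon\to0$,
\begin{equation}\label{count}
\epsilon^d\Psi_\epsilon(X_\epsilon)\to c_s\HH_d(B)\quad\Longrightarrow\quad\epsilon^d\#X_\epsilon\to u_s\HH_d(B).
\end{equation}
This is trivial for $s=\infty$. For $s<\infty$, the inequality $\Psi_{\lambda\epsilon}(X_\epsilon)\le P_{\lambda\epsilon}(B)$ gives
$$
(1-\lambda^s)\,\epsilon^{d+s}E_s(X_\epsilon)\le(\lambda^{-d}-1)c_s\HH_d(B)+o(1).
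$$
Letting $\lambda\to1$ from both sides shows that $\epsilon^{d+s}E_s(X_\epsilon)\to(d/s)c_s\HH_d(B)$, which proves \eqref{count}.

Let $s<\infty$. We have $\epsilon^s\mathcal E_s(A,N)\ge N-P_\epsilon(A)$. If $H=0$, choose $\epsilon$ with $N\epsilon^d$ equal to an arbitrarily small constant; this gives $g_{s,d}(A)=\infty$. If $H>0$, the choice $N\epsilon^d=u_sH$ gives
$$
\liminf_{N\to\infty}\mathcal E_s(A,N)/N^{1+s/d}\ge C_{s,d}H^{-s/d}.
$$
Conversely, by \eqref{count}, a maximizer for $P_\epsilon(A)$ has $(u_sH+o(1))\epsilon^{-d}$ points and energy $(C_{s,d}u_s^{1+s/d}H+o(1))\epsilon^{-d-s}$. Choose $\epsilon$ with $N\epsilon^d=(1-\gamma)u_sH$, keep $N$ of these points, and let $\gamma\to0$. This gives the matching upper bound.

Finally, let $H>0$ and let $\{\omega_N\}$ be asymptotically $s$-optimal. Take $\epsilon=\delta(\omega_N)$ if $s=\infty$, and $\epsilon=(u_sH/N)^{1/d}$ otherwise. Then $\epsilon^d\Psi_\epsilon(\omega_N)\to c_sH$. If $B\subset A$ has null relative boundary, then
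$$
\Psi_\epsilon(\omega_N)\le\Psi_\epsilon(\omega_N\cap B)+\Psi_\epsilon(\omega_N\setminus B)
\le P_\epsilon(\overline B)+P_\epsilon(\overline{A\setminus B})=(c_sH+o(1))\epsilon^{-d}.
$$
Hence $\epsilon^d\Psi_\epsilon(\omega_N\cap B)\to c_s\HH_d(\overline B)$. By \eqref{count}, $\#(\omega_N\cap B)/N\to\HH_d(B)/H$. \qed

\medskip
{\bf Proof of Proposition \ref{example}.} Put $l_2=\rho_2=1$ and $\Gamma_2=[0,1]^d\times\{0\}$. For $k\ge3$ let $q_k=\lceil k^{1/d}\rceil$, and proceed as follows. Given a finite union $\Gamma_{k-1}$ of horizontal cubes of total measure $1$, choose $\rho_k\le\min(\rho_{k-1}/2,l_{k-1})$ such that
$$
\LL_{d+1}(\Gamma_{k-1}(\rho))\le2\rho(1+1/k)\quad\text{for }\rho\le3\rho_k .
$$
Choose $l_k$ such that $l_{k-1}/(q_kl_k)$ is an integer and $t_k:=l_k\log k\le\rho_k/k$. Divide $[0,1)^d$ into half-open cubes of side $q_kl_k$, and let $U_k$ consist of the lower corner cube of side $l_k$ in each. Let $\Gamma_k$ be the closure of the graph of $\sum_{i\le k}t_i1_{U_i}$, and let $A$ be the closure of the graph of the infinite sum.

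Let $\rho\le2\rho_k$. If $\rho\ge t_k\log k$, then $\Gamma_k(\rho)\subset\Gamma_{k-1}(\rho+\rho/\log k)$. If $\rho<t_k\log k$, the raised cubes add volume at most
$$
2\rho\,(q_kl_k)^{-d}(l_k+2\rho)^d\le2\rho\,(1+2\log^2k)^d/k .
$$
In both cases $\LL_{d+1}(\Gamma_k(\rho))\le2\rho(1+o(1))$ as $k\to\infty$. For $\rho_{k+1}\le\rho\le\rho_k$ we have $A(\rho)\subset\Gamma_k(\rho+2\rho/k)$, so $\overline\MM_d(A)\le1$. Since $A$ projects onto $[0,1]^d$, we also have $\LL_{d+1}(A(\rho))\ge2\rho$ and $\HH_d(A)\ge1$. By Theorem \ref{T2}, $\MM_d(A)=\HH_d(A)=1$. Consequently $\HH_d|_A$ is the lift of Lebesgue measure to the graph.

The sets $U_k$ are independent and $\sum q_k^{-d}=\infty$, so almost every $x$ lies in infinitely many of them. For large such $k$, the ball of radius $t_k/4$ about the point of the graph over $x$ meets the graph only over the cube of $U_k$ containing $x$. Its measure is thus at most $l_k^d=o(t_k^d)$. So $A$ has lower density zero almost everywhere. A rectifiable subset has density one almost everywhere \cite[3.2.19]{Fed}, and must therefore be null. \qed

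\medskip
In the rest of the paper $s=\infty$, so $P_\epsilon$ is the largest size of an $\epsilon$-separated subset.

\begin{lemma}\label{line}
If $\mu(E)\le\diam E$ for all Borel sets $E$, then $\mu(E)\le\epsilon P_\epsilon(E)$ for all bounded Borel sets $E$ and all $\epsilon>0$.
\end{lemma}

{\bf Proof.} We use induction on $N=P_\epsilon(E)$. If $\diam E\le N\epsilon$, there is nothing to prove. Otherwise take $x,y\in E$ with $|x-y|>N\epsilon$, and put $E_j=\{z\in E:|z-x|\le j\epsilon\}$. The $N+1$ numbers $P_\epsilon(E_0)\le\dots\le P_\epsilon(E_N)$ lie in $\{1,\dots,N\}$, so $P_\epsilon(E_j)=P_\epsilon(E_{j+1})$ for some $j<N$. Since $\dist(E_j,E\setminus E_{j+1})\ge\epsilon$,
$$
P_\epsilon(E_{j+1})+P_\epsilon(E\setminus E_{j+1})=P_\epsilon(E_j)+P_\epsilon(E\setminus E_{j+1})\le N .
$$
Both $E_{j+1}$ and $E\setminus E_{j+1}$ are nonempty, so the induction hypothesis applies to each. \qed

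\medskip
{\bf Proof of Theorem \ref{T3}.} Covering $A$ by $\epsilon$-balls about a maximal $\epsilon$-separated set gives $\HH_1(A)\le2\underline g_{\infty,1}(A)$. So we may assume $H=\HH_1(A)<\infty$. Take $\mu$ as in \eqref{split}. When $\epsilon$ is less than the distances between the sets $K_j$, Lemma \ref{line} gives $\mu(E)\le\epsilon P_\epsilon(E)$ for all Borel $E\subset A$. By \eqref{gP}, $\underline g_{\infty,1}(A)\ge H$.

Suppose now that $\overline g_{\infty,1}(A)\le H$. We must show that $\overline\MM_1(A)\le H$. Call two points of $A$ equivalent if they are joined by a chain in $A$ with steps shorter than $h$. Let $E_1,\dots,E_{n(h)}$ be the classes. For small $h$ and $1\le u\le2$,
$$
P_{h/u}(A)=\sum_iP_{h/u}(E_i)\ge\sum_i\max\big(1,\lceil u\mu(E_i)/h\rceil\big).
$$
For every $a\ge0$ we have $\int_1^2(\max(1,\lceil au\rceil)-au)\,du\ge1/8$. Indeed, for $a\le1/4$ the integrand is at least $1/2$. For $a>1/4$, use the fact that $\lceil w\rceil-w$ has integral at least $l^2/2$ over any interval of length $l\le1$. Therefore
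$$
\frac{n(h)}8\le\int_1^2\Big(P_{h/u}(A)-\frac{u\|\mu\|}h\Big)du\le\frac{2\eta+o(1)}h .
$$
As $\eta$ is arbitrary, $h\,n(h)\to0$.

Build a maximal $\epsilon$-separated set $X\subset A$ one point at a time. Whenever possible, choose the new point at distance less than $\epsilon+h$ from the points already chosen. When this is impossible, the new point lies in a class not yet visited. So this happens at most $n(h)$ times. Since $\LL_{d'}(B(x',r)\setminus B(x,r))\le\beta_{d'-1}r^{d'-1}|x-x'|$, we get
$$
\LL_{d'}(A(r-\epsilon))\le\LL_{d'}(X(r))\le n(h)\beta_{d'}r^{d'}+P_\epsilon(A)(\epsilon+h)\beta_{d'-1}r^{d'-1}.
$$
Take $\epsilon=\gamma r$ and $h=\gamma\epsilon$, and let $r\to0$. This gives $(1-\gamma)^{d'-1}\overline\MM_1(A)\le(1+\gamma)H$. Now let $\gamma\to0$. \qed

\medskip
For Theorem \ref{T4}, fix a smooth $\mathbf Z^2$-periodic function $F$ that vanishes outside the discs of radius $10^{-3}$ about the centers of the unit squares, with $\frac12\int_{[0,1]^2}|\nabla F|^2=1$. Constants below depend only on $F$. The surface in the next lemma has mean area $1+\eta+O(\eta^2)$ per unit of base area. The lemma says that over a long range of scales a packing wastes most of the excess.

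\begin{lemma}\label{bump}
Let $M$ be the graph of $f(x)=\sqrt\eta\,LF(x/L)$, where $L\ge\log_2(1/\eta)$. If $X\subset M$ is $1$-separated and lies over $[0,qL]^2$, $q\in\mathbf N$, then, uniformly as $\eta\to0$,
$$
\#X\le\tfrac2{\sqrt3}(q+2)^2L^2\,(1+b\eta+o(\eta)).
$$
Here $b=1$ in general, and $b=1/20$ if $L\le\eta^{-9/16}$.
\end{lemma}

{\bf Proof. Step 1: local areas.} We recall a classical planar argument (see \cite{FT}). Let $0,x_1,x_2,\dots$ be $1$-separated points of the plane and put $t_i=|x_i|$. The part of the Voronoi cell of $0$ inside $B(0,1/\sqrt3)$ has area at least $\pi/3-\sum\chi(t_i)$, where $\chi(t)$ is the area cut from this disc by a line at distance $t/2$. Here $\chi(t)=0$ for $t\ge2/\sqrt3$, and
$$
\pi/3-6\chi(1)=\sqrt3/2,\qquad\chi'(1)=-1/(2\sqrt3),\qquad7\chi(1.1)<5\chi(1).
$$
Two points with $t_i<2/\sqrt3$ subtend an angle greater than $51.3^\circ$, and greater than $52.5^\circ$ if one of them has $t_i\le1.1$. So there are at most seven such points, and if there are seven, all have $t_i>1.1$. It follows that the area is $\sqrt3/2+e$ with $e\ge0$. If $e$ is small, there are exactly six such points, $\sum(t_i-1)\le2.02\sqrt3\,e$, and consecutive ones subtend angles $60^\circ+O(e)$.

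For $x\in X$, let $\Omega(x)$ be the set of points of $M\cap B(x,1/\sqrt3)$ that are closer to $x$ than to any other point of $X$. Near $x$, projection onto the tangent plane distorts distances and areas by a factor $1+O(\eta/L^2)$. Hence, for a suitable constant $C_0$,
$$
e(x):=\HH_2(\Omega(x))-\sqrt3/2+C_0\eta/L^2\ge0 .
$$
Call $x$ \emph{regular} if $e(x)$ is below a small fixed constant. Call two points of $X$ \emph{neighbors} if their distance is less than $1.1$. For an edge $a$ joining neighbors, let $1+\xi(a)$ be its length. A regular point $x$ has six neighbors, consecutive ones are neighbors of each other, and
\begin{equation}\label{strain}
\sum_{a\ni x}\xi(a)\le2.04\sqrt3\,e(x).
\end{equation}
From now on, points are identified with their vertical projections. With $\bar e=e+\eta$, the projected edges at a regular point $x$ have lengths $1+O(\bar e(x))$ and form angles $60^\circ+O(\bar e(x))$.

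For a period square $\Pi$, let $\Ex(\Pi)$ be $\sum_{x\in X\cap\Pi}e(x)$ plus the area of the part of $M$ over $\Pi$ not covered by the sets $\Omega(x)$. Summing over the $(q+2)^2$ squares that meet $[0,qL]^2$ gives
$$
\big(\sqrt3/2-C_0\eta/L^2\big)\#X+\sum_\Pi\Ex(\Pi)=(q+2)^2L^2(1+\eta+O(\eta^2)).
$$
This proves the lemma with $b=1$. It remains to show that $\Ex(\Pi)\ge0.95\,\eta L^2$ for every $\Pi$ when $L\le\eta^{-9/16}$.

We may assume $\Ex(\Pi)\le\eta L^2$. Then $\sum_{X\cap\Pi}\bar e=O(\eta L^2)$. Moreover, $X$ has density $2/\sqrt3+o(1)$ in every subsquare of $\Pi$ whose side is a fixed fraction of $L$.

{\bf Step 2: most points are hubs of intact wheels.} Let $\Lambda$ be the hexagonal lattice with unit vectors $w_j=e^{\pi ij/3}$, $j\in\mathbf Z/6$. Let $\mathbf D$ be the disc of radius $L/20$ about the center of $\Pi$. A \emph{flag} is a regular point $x\in\mathbf D$ together with one of its edges, which we label $w_0$.

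Given a flag, we lift a lattice path starting at $0$ to a path in $X$ starting at $x$, by turning at each vertex as the lattice path does. We stop at the first irregular vertex. For a fixed lattice path, the last edge of the lift determines the flag. Lifts of paths with at most $0.4L$ steps stay in $\Pi$. Hence, for each such path:

\smallskip
\noindent$(*)$ the sum over all flags of $\bar e$ at the endpoint of the lift is $O(\eta L^2)$; in particular, only $O(\eta L^2)$ lifts end at an irregular point.
\smallskip

Lifts close up around a lattice triangle with regular vertices. So lifting is independent of the path within a simply connected union of triangles all of whose sites lift to regular points.

Put $k=\lceil L^{1/4}\rceil$ and $S=\eta L\log L$, and let $n=L/6+O(k)$ be a multiple of $k$. Since $\eta L^{7/4}\le\eta^{1/64}$,
\begin{equation}\label{small}
kS\to0,\qquad LS/k\to0,\qquad kS^2+L(S/k)^2=o(\eta L).
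\end{equation}
The segments $[0,nw_j]$ are the \emph{spokes}, and the segments $[nw_j,nw_{j+1}]$ are the \emph{rims}. Triangles and edges of $k\Lambda$ are called \emph{coarse}. Let $U_j$ be the union of the coarse triangles inside the triangle $0,nw_j,nw_{j+1}$ that touch the $j$-th spoke or the $j$-th rim. This band is simply connected. It has $O(kL)$ sites of $\Lambda$, of which $O(L)$ lie on coarse edges.

Call a flag \emph{good} if each $U_j$ lifts to regular points and the sum of $\bar e$ over the lifted coarse edges is at most $S$. Apply $(*)$ along a tree of shortest paths in each band, and use Markov's inequality. We find that all but $O(kL\cdot\eta L^2+L^2/\log L)=o(L^2)$ flags are good. The base point of a good flag is called a \emph{hub}. All but $o(L^2)$ points of $X\cap\mathbf D$ are hubs.

Fix a good flag at $x$. If the sum of $\bar e$ along a lifted coarse edge is $\varsigma$, its $k$ edges vary in direction by $O(\varsigma)$. So the length of its chord is the sum of their lengths minus $O(k\varsigma^2)$, and this is $k+O(\varsigma)$ by \eqref{small}. The angles of each lifted coarse triangle are therefore $60^\circ+O(\varsigma'/k)$, where $\varsigma'$ is the sum over its three sides. Add these errors along the bands, whose first triangles share sides at $x$. After one rotation of the plane, every chord is parallel to its lattice model to within $O(S/k)$. Thus each coarse vertex $w$ lifts to $x+w+O(LS/k)=x+w+o(1)$. Since $X$ is separated, the $j$-th lifted rim ends exactly at the end $z_{j+1}$ of the next lifted spoke.

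{\bf Step 3: the wheel inequality.} Because $w_{j+1}-w_{j+2}=w_j$ and $\sum w_j=0$,
$$
\sum_j\langle z_{j+1}-z_j,w_{j+2}\rangle=\sum_j\langle z_j-x,w_j\rangle .
$$
The rims lie where $f=0$, so their edges have length at least $1$. By Step 2 and \eqref{small}, the left side is at least $6n-O(kS^2+L(S/k)^2)=6n-o(\eta L)$.

The right side is at most the total projected length of the spokes. Let $u(a)=O(\eta)$ be half the squared difference of the heights at the ends of an edge $a$. The projected length of $a$ is at most $1+\xi(a)-u(a)/(1+\xi(a))$, and $\xi(a)=O(S)$ on the spokes. Hence, for every hub,
\begin{equation}\label{wheel}
\sum_{a\in\text{spokes}}\xi(a)\ge\sum_{a\in\text{spokes}}u(a)-o(\eta L).
\end{equation}

{\bf Step 4: summing over hubs.} Let $m(a)$ be the number of hubs whose spokes contain $a$. These hubs lie on the row that continues $a$ in both directions. A hub $j$ steps from $a$ is at distance $j+o(L)$ from it, measured along the direction of $a$. Since hubs lie in $\mathbf D$, we get $m(a)\le(0.1+o(1))L$. Each edge has two ends, so \eqref{strain} gives
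$$
\sum_am(a)\xi(a)\le(0.102\sqrt3+o(1))\,L\Ex(\Pi).
$$

Next consider the flags based within $L/1000+2$ of the center of $\Pi$. At all but $o(L^2)$ of their base points, $e=o(1)$, and the sum of $u$ over the six edges is $\frac32|\nabla f|^2+o(\eta)$. So the sum of $u$ over these flags is
$$
\tfrac2{\sqrt3}\cdot\tfrac32\int_\Pi|\nabla f|^2+o(\eta L^2)=(2\sqrt3+o(1))\,\eta L^2 .
$$
Fix $1\le j\le0.0489L$, and follow each of these flags straight ahead for $j$ steps. Good flags stay in $\mathbf D$, and distinct flags give distinct last edges. So all but $o(L^2)$ of them arrive at a hub, and that hub has the edge of the flag on a spoke. Summing over $j$, we get
$$
\sum_am(a)u(a)\ge(0.0978\sqrt3-o(1))\,\eta L^3 .
$$
Now sum \eqref{wheel} over the $O(L^2)$ hubs. This gives $\Ex(\Pi)\ge(0.0978/0.102-o(1))\,\eta L^2$, which exceeds $0.95\,\eta L^2$. \qed

\medskip
{\bf Proof of Theorem \ref{T4}.} We cut holes in a bumpy square to restore its area, and iterate. Let $\ell$ be a large integer, and put
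$$
\eta=2^{-\ell},\qquad p=\eta^4,\qquad\lambda=p/\ell^2,\qquad r=\eta^{30}.
$$
All asymptotic notation refers to $\ell\to\infty$.

{\bf The construction.} Let $M$ be the graph of $f(x)=\sqrt\eta\,pF(x/p)$ over $U=[0,1]^2$. Divide $U$ into squares $Q$ of side $\lambda$. In each $Q$ take the concentric square \emph{hole} of area $(1-1/\ell)\frac12\int_Q|\nabla f|^2$; its side is $O(\sqrt\eta\,\lambda)$. Let $M'$ be $M$ with the parts over the holes removed. The area of $M'$ is $\lambda^2(1+o(\eta))$ over each $Q$, and $p^2(1+\eta/\ell+O(\eta^2))$ over each period square.

Divide $U$ again into squares of side $\eta^{20}$, and keep those that lie in a single $Q$ and miss its hole. Over each of them, replace $M$ by its tangent plane at the center. Fill the resulting parallelogram with squares of side $r$, called \emph{tiles}, leaving corridors of width $\eta^2r$ between them and a margin of width $r$ along the boundary. Only a fraction $O(\eta^2)$ of the area of $M'$ is lost. So we may discard tiles until exactly $(p/r)^2$ remain over each period square. Let $Y$ be the union of these $r^{-2}$ tiles. It lies within vertical distance $O(\eta^{36})$ of $M'$.

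Choose similitudes $S_i$ of $\R^3$, with ratio $r$, that map $U$ onto the tiles. Let $K$ be their attractor and $\mu$ its self-similar probability measure with equal weights. Then $\HH_2(K)<\infty$, and $K$ lies within $O(\sqrt\eta\,p)$ of $U$. Hence the sets $S_i(K)$ are at least $\eta^2r/2$ apart, and $K\subset M'(2pr)$.

The tiles over each period square carry mass exactly $p^2$. So $\mu$ can be transported to area on $U$ by moving points at most $2p$. By self-similarity, it can be transported to area on $Y$ by moving points at most $2pr$.

{\bf The measure of $K$.} We claim that for all compact $E\subset K$,
\begin{equation}\label{iso}
\mu(E)\le(1+o(\eta))\tfrac\pi4(\diam E)^2 .
\end{equation}
By self-similarity we may assume that $E$ meets two of the sets $S_i(K)$, so that $\diam E\ge\eta^2r/2$. Then $\mu(E)\le\HH_2(E')$ for a set $E'\subset Y$ of diameter $R\le(1+O(\eta^2))\diam E$.

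Suppose $R\le p/\ell$. The tiles that meet $E'$ are parallel to one plane to within $O(\sqrt\eta/\ell)$. Projection onto that plane is injective on $E'$, because all chords of $Y$ have slope $o(1)$. It changes areas by a factor $1+O(\eta/\ell^2)$. The planar isodiametric inequality gives \eqref{iso}.

Suppose $R>p/\ell$. The convex hull $Z$ of the vertical projection of $E'$ has area at most $\pi R^2/4$. The area of $Y$ over a square $Q\subset Z$ is at most $\lambda^2(1+o(\eta))$. For each of the $O(R/\lambda)$ squares $Q$ that meet $\partial Z$, the area of $Y$ over $Q\cap Z$ is at most $\LL_2(Q\cap Z)+O(\eta\lambda^2)$. These errors total $O(\eta\lambda R)=O(\eta R^2/\ell)$, and \eqref{iso} follows again.

By \eqref{iso}, $\HH_2(K)\ge1-o(\eta)$.

{\bf Packings of $K$.} Put $\psi(\epsilon)=\frac{\sqrt3}2\epsilon^2P_\epsilon(K)$. By subadditivity, $\psi(r\epsilon)\le\psi(\epsilon)$. For $\eta^2r<\epsilon\le\eta^2$, put $\epsilon'=\epsilon-4pr=\epsilon(1+O(\eta^2))$ and $L=p/\epsilon'$. By \eqref{move}, $P_\epsilon(K)\le P_{\epsilon'}(M')$. We claim that, uniformly in $\epsilon$,
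\begin{equation}\label{table}
\psi(\epsilon)\le1+\eta\,b(L)+o(\eta),\qquad
b(L)=\begin{cases}
0,&L<1/\ell,\\
O(1),&1/\ell\le L<\ell,\\
1/20,&\ell\le L<\ell^4\eta^{-1/2},\\
-19/20,&\ell^4\eta^{-1/2}\le L\le\eta^{-9/16},\\
0,&L>\eta^{-9/16}.
\end{cases}
\end{equation}
In the first two ranges, project vertically. Distances of at least $\epsilon'$ shrink by a factor $1-O(\eta\min(1,L^2))$, and the planar bound in Step 1 above applies. The third range is Lemma \ref{bump}, rescaled, with $q=1/p$.

In the last two ranges, enlarge an $\epsilon'$-separated subset of $M'$ by filling the holes. Use the points of $M$ over a hexagonal lattice of spacing $\epsilon'$, staying $\epsilon'$ away from the edge of each hole. The number of points added is at least
$$
\tfrac2{\sqrt3}(\epsilon')^{-2}\big(\eta(1-1/\ell)-O(\epsilon'\sqrt\eta/\lambda)\big)=\tfrac2{\sqrt3}(\epsilon')^{-2}\,\eta\,(1-o(1)).
$$
Lemma \ref{bump}, applied to the enlarged set, completes the proof of \eqref{table}.

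{\bf Averaging over scales.} Let $A$ be a disjoint union of $4^j$ copies of $2^{-j}K$ for each $j=0,\dots,30\ell-1$. Then
$$
\HH_2(A)=30\ell\,\HH_2(K)\ge30\ell-o(\eta\ell),\qquad
\tfrac{\sqrt3}2\epsilon^2P_\epsilon(A)\le\sum_j\psi(2^j\epsilon).
$$
For small $\epsilon$, dividing the numbers $2^j\epsilon$ by suitable powers of $r=2^{-30\ell}$ puts exactly one of them in each dyadic subinterval of $(\eta^2r,\eta^2]$. So, by \eqref{table}, the last sum is at most
$$
30\ell+\eta\ell\Big(\frac1{20}\cdot\frac12-\frac{19}{20}\cdot\frac1{16}+o(1)\Big)=30\ell-\Big(\frac{11}{320}-o(1)\Big)\eta\ell .
$$
For large $\ell$, relation \eqref{gP} now gives $\overline g_{\infty,2}(A)^2<\frac2{\sqrt3}\HH_2(A)=C_{\infty,2}^2\HH_2(A)$. Theorem \ref{T1} then excludes $\overline\MM_2(A)=\HH_2(A)$, and so $\overline\MM_2(A)>\HH_2(A)$ by Theorem \ref{T2}. \qed

\end{document}
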